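\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vt}{\vartheta}
\newcommand{\vL}{\varLambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
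\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title[Bernoulli and Kolmogorov properties of random substitutions]
{Bernoulli and Kolmogorov properties\\[2mm]
of random substitutions in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem that applies to every primitive random
substitution with its frequency measure. If the realisations have no
common natural tile lengths, the subshift is isomorphic to the product
of a Bernoulli shift and a finite rotation. Otherwise, the tiling flow
is either the product of a Bernoulli flow and a factor of a
deterministic inflation system, or it is a K-flow. The first
alternative holds for all Pisot multipliers. In particular, the random
Fibonacci flow is the Fibonacci flow times a Bernoulli flow. The second
alternative cannot be dropped: we give a binary rule, with a single
random exchange of $ab$ and $ba$, whose flow is a K-flow but not
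Bernoulli.
\end{abstract}

\maketitle

\section{Introduction}

Random substitutions produce systems in which long-range order and
positive entropy coexist. The basic structural question is how the two
are put together. One would like to know how much order survives when
several substitutions are mixed locally, whether this order is of a kind
already known from deterministic substitutions, and whether everything
else is independent noise.

For the random Fibonacci inflation of Godr\`eche and Luck \cite{GL},
the answer on the level of diffraction is due to Baake, Spindeler and
Strungaru \cite{BSS}, after earlier work of Moll \cite{Moll}. They
showed that the diffraction has a pure point and an absolutely
continuous part only, identified the Kronecker factor, and did the same
for the noble means and period doubling rules. They then asked about
general mixtures with common tile lengths, and expressed doubts that
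anything reasonable would hold without this condition, as for the
mixture of the Fibonacci and Thue--Morse substitutions. Since then,
ergodicity \cite{GS}, entropy \cite{GMRS1}, topological mixing
\cite{MRST} and Rauzy fractals \cite{GMRS2} have been studied in some
generality. For compatible rules, the variance part of the diffraction
is known to be absolutely continuous, and there are criteria for the
remaining part to be pure point in the constant-length case; see
\cite{Goh} and the discussion in \cite[Sec.~8]{GMRS2}. These results do
not determine the isomorphism type of the dynamical system, not even in
the Fibonacci case.

Here, we answer the question on the level of measure-theoretic
isomorphism. We assume neither recognisability nor anything about the
substitution matrix beyond primitivity. Every primitive random
substitution belongs to exactly one of the following three classes.
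\begin{enumerate}
\item There are common natural tile lengths, and the separation
condition of Definition~\ref{def:sep} holds, as it does for every Pisot
multiplier. Then, the tiling flow is the product of a Bernoulli flow and
a factor of a deterministic inflation system (Theorem~\ref{thm:sep}).
\item There are common natural tile lengths, and separation fails. Then,
the tiling flow is a K-flow (Theorem~\ref{thm:K}). It need not be
Bernoulli (Theorem~\ref{thm:nonB}).
\item There are no common natural tile lengths. Then, the subshift is
the product of a Bernoulli shift and a finite rotation
(Theorem~\ref{thm:inc}). The Fibonacci--Thue--Morse mixture, for
instance, is Bernoulli.
\end{enumerate}
So, the zero entropy part of these systems always comes from a
deterministic substitution or a finite rotation, and local mixing cannot
create singular continuous spectrum in them. The random part, however,
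can be more complicated than independent noise. The first non-Bernoulli
K-automorphism was built by Ornstein \cite{O1} with a random cutting and
stacking procedure whose parameters grow rapidly, and Kalikow \cite{Kal}
later found a natural example. Our example shows that one fixed rule on
two letters suffices.

Section~\ref{sec:prelim} fixes the setting and quotes what we need from
isomorphism theory. Class (1) is treated in Section~\ref{sec:sep} by an
explicit coding, and class (2) in Section~\ref{sec:K} by a martingale
argument. The non-Bernoulli example follows in Section~\ref{sec:nonB}.
Class (3) needs a different, sequential coupling, which we construct in
Section~\ref{sec:inc}. We close with the questions that remain.

\section{Random substitutions and Bernoulli factors}\label{sec:prelim}

\subsection{Frequency measure}
A \emph{random substitution} $\vt$ on a finite alphabet $\cA$ assigns to
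each letter $a$ a random word $\vt(a)$ with finitely many realisations,
all non-empty and of positive probability. It acts independently on the
letters of a word. We write $|u|$ for the length of $u$ and $|u|_w$ for
the number of occurrences of $w$ in $u$. Throughout, $\vt$ is
\emph{primitive}, by which we mean that the matrix
$M_{ab}=\EE|\vt(b)|_a$ is primitive with Perron--Frobenius (PF)
eigenvalue $\lambda>1$. Let $L$ be a positive left PF eigenvector, and
set $L(u)=\sum_a|u|_aL_a$.

The letter counts of $\vt^n(a)$ form a multitype branching process.
After division by $\lambda^n$, they converge in $L^2$ to $W_a$ times the
right PF probability vector, where $W_a\geqslant0$ is a random variable
with positive mean \cite[Ch.~II.9]{Har}. In particular,
\begin{equation}\label{eq:W}
  \lambda^{-n}|\vt^n(a)|\longrightarrow W_a\quad\text{in } L^2 ,
\end{equation}
and, for large $n$, each $\vt^n(a)$ has a realisation that contains all
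letters. The \emph{frequency measure} on $\cA^{\ZZ}$ is given by
$\mu([w])=\lim_n\EE|\vt^n(a)|_w/\EE|\vt^n(a)|$. It does not depend on
$a$, and it is shift invariant and ergodic \cite{GS}. We denote the
resulting system by $(\XX,\ZZ,\mu)$. Only \emph{legal} words, which are
the subwords of realisations of the $\vt^n(a)$, have positive measure.
Replacing $\vt$ by a power does not change $\mu$.

For a shift invariant probability measure $\nu$, define $\Theta\nu$ as
follows. Apply $\vt$ to a sample $x$ of $\nu$, bias the law by
$|\vt(x_0)|$, and put the origin at a uniformly chosen letter of
$\vt(x_0)$. The measure $\Theta^n\nu$ arises in the same way from
$\vt^n$. Its value on $[w]$ differs by $O(|w|\lambda^{-n})$ from the
ratio of $\sum_a\nu([a])\,\EE|\vt^n(a)|_w$ and
$\sum_a\nu([a])\,\EE|\vt^n(a)|$. Since $\Theta$ is weakly continuous,
we get
\begin{equation}\label{eq:Theta}
  \Theta^n\nu\longrightarrow\mu\quad\text{and}\quad\Theta\mu=\mu .
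\end{equation}

\subsection{Inflation tilings}
As in \cite{GMRS1}, we call $\vt$ \emph{geometrically compatible} if
$L(u)=\lambda L_a$ for all $a$ and all realisations $u$ of $\vt(a)$.
This holds, in particular, if all realisations of each $\vt(a)$ have
the same letter counts.

In this case, a \emph{tile} $(a,s)$ is the interval $[s,s+L_a)$ with
type $a$. Its \emph{children} are the tiles
$\bigl(u_i,\lambda s+L(u_1\cdots u_{i-1})\bigr)$, where $u$ runs through
\emph{all} realisations of $\vt(a)$. Iterating $k$ times gives its
\emph{$k$-descendants}. To inflate a tiling, one picks a realisation for
each tile and replaces the tile by the corresponding children. We
identify shift invariant measures with their suspensions, which are laws
of stationary random tilings. Then, $\Theta$ is inflation with
independent choices. The translation flow on the suspension of $\mu$ is
denoted by $(\YY,\RR,\mu)$. It is ergodic and has finite entropy.

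A \emph{hierarchy} is a sequence $(z_n)_{n\geqslant0}$ of tilings in
which $z_n$ is an inflation of $z_{n+1}$. We let $t\in\RR$ act on it by
translating $z_n$ by $-\lambda^{-n}t$.

A \emph{marginal} of $\vt^k$ is a deterministic substitution $\varrho$
such that each $\varrho(a)$ is a realisation of $\vt^k(a)$. Primitive
marginals exist for all large $k$. For such a $\varrho$, let
$\DD_\varrho$ be the flow on the $\varrho$-hierarchies of tilings from
the hull of $\varrho$. It is an inverse limit of uniquely ergodic flows
of zero entropy, and thus has both properties. If $\varrho$ is
aperiodic, recognisability \cite{Mos} shows that $\DD_\varrho$ is simply
the usual tiling flow of $\varrho$.

\subsection{Splitting off a Bernoulli factor}
A flow is \emph{Bernoulli} if its time-one map is isomorphic to a
Bernoulli shift. The one-point system counts as Bernoulli. The
\emph{Pinsker factor} $\Pi$ of a system is its largest factor of zero
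entropy. We use the following combination of known results.

\begin{fact}\label{fact:split}
Let\/ $X$ be a\/ $\ZZ$- or\/ $\RR$-action of finite entropy that is a
factor of\/ $D\times B$, where\/ $D$ is ergodic of zero entropy and\/
$B$ is Bernoulli, possibly of infinite entropy. Then, $X$ is isomorphic
to the product of its Pinsker factor\/ $\Pi$ and a Bernoulli system,
and\/ $\Pi$ is a factor of\/ $D$.
\end{fact}

\begin{proof}
Consider the ergodic transformations of finite entropy that are products
of a zero entropy system and a Bernoulli shift. This class is closed
under factors, by a theorem of Thouvenot \cite{Th}. The finite-state
processes in it are closed in the $\bar d$-metric, by Shields and
Thouvenot \cite{ST}. Since $B$ is an increasing limit of Bernoulli
factors of finite entropy, the process of a finite generator of $X$ is a
$\bar d$-limit of such processes. In any product of a zero entropy
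system and a Bernoulli system, the former is the Pinsker factor. This
gives both claims for $\ZZ$.

For a flow, apply this to a time-$\tau$ map that is ergodic on $D$.
Fieldsteel \cite{Fi} proved that a factor of a finite entropy flow which
has a Bernoulli complement for an ergodic time-$\tau$ map also has one
for the flow.
\end{proof}

In such a product, the orthogonal complement of $L^2(\Pi)$ has
absolutely continuous spectrum. The diffraction of a weighted Dirac comb
is, after smoothing, a spectral measure of the dynamical system
\cite{BL}. So, the singular part of the diffraction is carried by the
spectrum of $\Pi$.

\section{Separated inflations}\label{sec:sep}

In this section and the next two, $\vt$ is geometrically compatible.

\subsection{Common descendants}
Two tiles are \emph{related} if they are $k$-descendants of the same
tile, for some $k\geqslant0$. They may come from different realisations,
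and can thus overlap.

\begin{definition}\label{def:sep}
The rule $\vt$ is \emph{separated} if there is a $\delta_0>0$ such that
$|s-s'|\geqslant\delta_0$ for any two distinct, related tiles $(a,s)$
and $(a,s')$ of the same type.
\end{definition}

This is the analogue of the weak separation condition for iterated
function systems \cite{LN,Zer}. It does not depend on the probabilities,
and it is inherited by powers of $\vt$. The next observation is Garsia's
\cite{Gar}. We count the integers $2,3,\ldots$ as Pisot numbers.

\begin{fact}\label{fact:pisot}
If\/ $\lambda$ is a Pisot number, $\vt$ is separated.
\end{fact}

\begin{proof}
Since $L$ is the PF eigenvector of a primitive marginal of some $\vt^k$,
we may scale it to have entries in $\ZZ[\lambda]$. Then,
$s-s'=\sum_{i\geqslant 0}e_i\lambda^i$ is a finite sum with coefficients
from a fixed finite subset of $\ZZ[\lambda]$. Its other algebraic
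conjugates are uniformly bounded, while its norm is a non-zero integer.
\end{proof}

Separation forces a random version of the overlap coincidence of
\cite{Sol}. The proof uses a maximal configuration, a device familiar
from fractal geometry; compare \cite{FL}.

\begin{lemma}\label{lem:merge}
Let\/ $\vt$ be separated. For every\/ $\eps>0$, there is a\/ $k$ such
that any two related tiles that overlap in length at least\/ $\eps$ have
a common\/ $k$-descendant.
\end{lemma}

\begin{proof}
Consider sets of distinct descendants of one tile, all of the same
generation, that have an open interval in common. By separation, their
cardinality has a finite maximum $K$. Let it be attained by
$k_0$-descendants of a tile of type $a_0$.

Let $I$ and $J$ be related, with $|I\cap J|\geqslant\eps$. By
primitivity, there is a $k_1=k_1(\eps)$ such that $I$ has a
$k_1$-descendant of type $a_0$ inside $\lambda^{k_1}(I\cap J)$. So, for
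$k=k_0+k_1$, the tile $I$ has $K$ distinct $k$-descendants that share an
open interval $U\subset\lambda^kJ$. Some $k$-descendant of $J$ meets $U$
in an interval. As $I$ and $J$ have a common ancestor, maximality forces
it to be one of these $K$ tiles.
\end{proof}

\subsection{Coding by a deterministic inflation}
We now start the random inflation from a high level of a deterministic
hierarchy, and let this level tend to infinity. The random choices are
attached to the tiles in advance, as in coupling from the past
\cite{PW}.

\begin{prop}\label{prop:code}
Let\/ $\vt$ be separated, and let\/ $\varrho$ be a primitive marginal of
a power of\/ $\vt$. Then, $(\YY,\RR,\mu)$ is a factor of the product
of\/ $\DD_\varrho$ and a Bernoulli flow.
\end{prop}

\begin{proof}
We may assume that $\varrho$ is a marginal of $\vt$ itself, and that
$\delta_0\leqslant\min_aL_a$. For $y=(y_n)\in\DD_\varrho$, let $V_n(y)$
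be the union, over $N\geqslant n$, of the sets of $(N-n)$-descendants of
the tiles of $y_N$. This union is increasing, so overlapping tiles of
$V_n(y)$ are related. Consequently, the left endpoints of its tiles of a
given type are at least $\delta_0$ apart.

Take independent two-sided Brownian motions $b_{n,a}$, for
$n\geqslant1$ and $a\in\cA$, and let $t$ translate the increments of
$b_{n,a}$ by $-\lambda^{-n}t$. This is a Bernoulli flow. Assign to
$(a,s)\in V_n(y)$ a realisation of $\vt(a)$, with the correct
distribution, as a fixed function of $b_{n,a}(s+\delta_0)-b_{n,a}(s)$.
Given $y$, these choices are independent, and the assignment commutes
with translations. Put $z^N_N=y_N$, and obtain $z^N_{n-1}$ from $z^N_n$
by using the assigned realisations. Then, $z^N_0$ has law $\Theta^N\nu$,
where $\nu$ is the invariant measure of $\varrho$.

Let $N'>N\geqslant n$, and let $u_n$ be the probability that $z^N_n$ and
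$z^{N'}_n$ have different tiles at $0$. If these two tiles agree, the
same is true on all lower levels. They are related in any case. The pair
of tilings is stationary. So, the overlap of the two tiles is shorter
than $\eps$ with probability at most $C\eps$, where $C$ depends only on
$L$. Also, given the two tiles up to a common translation, $0$ is
uniformly distributed in their overlap.

Suppose that the tiles differ and overlap in length at least $\eps$.
Lemma~\ref{lem:merge} gives two lines of descent that meet within $k$
steps. Until they meet, they consist of distinct tiles, whose
realisations are independent of each other and of the higher levels.
Hence, with probability at least some $c=c(\eps)>0$, both lines are
realised and the common descendant contains $0$. This shows
\[
   u_{n-k}\leqslant u_n-c\,(u_n-C\eps)\qquad
   (k\leqslant n\leqslant N).
\]
As $\eps$ is arbitrary, $u_0\to0$ as $N\to\infty$, uniformly in $N'$. By
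stationarity, $z^N_0$ and $z^{N'}_0$ then agree on any given bounded
interval with probability tending to $1$. So, $z^N_0$ converges in
probability. The limit is an equivariant function of $y$ and the
Brownian increments, and its law is $\mu$ by Eq.~\eqref{eq:Theta}.
\end{proof}

Together with Facts~\ref{fact:split} and \ref{fact:pisot}, this proves
our first main result.

\begin{theorem}\label{thm:sep}
Let\/ $\vt$ be primitive, geometrically compatible and separated, the
last condition being automatic when\/ $\lambda$ is a Pisot number. Then,
$(\YY,\RR,\mu)$ is isomorphic to the product of its Pinsker factor\/
$\Pi$ and a Bernoulli flow. Moreover, $\Pi$ is a factor of\/
$\DD_\varrho$ for every primitive marginal\/ $\varrho$ of every power
of\/ $\vt$. \qed
\end{theorem}

\subsection{Consequences}
Since $\varrho$ can be chosen freely, one good marginal is enough to
control the entire system.

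\begin{coro}\label{coro:pp}
In Theorem~\textnormal{\ref{thm:sep}}, suppose that one of the flows\/
$\DD_\varrho$ has pure point spectrum. Then, $\YY$ is the product of its
Kronecker factor and a Bernoulli flow. Two such systems are isomorphic
if and only if they have the same eigenvalues and the same entropy.

In particular, for all positive probability vectors, each of the random
Fibonacci, noble means and period doubling flows of\/ \cite{BSS} is the
product of its deterministic counterpart and a Bernoulli flow.
\end{coro}

\begin{proof}
Here, $\Pi$ has pure point spectrum, so it is the Kronecker factor. The
classification follows from the theorems of Halmos--von Neumann and of
Ornstein \cite{O2}. For the examples, it remains to see that no
eigenvalue of the deterministic flow is lost. For the noble means rules,
the intensity formula of \cite[Sec.~4]{BSS} gives a Bragg peak at each
point of the Fourier module with sufficiently small algebraic conjugate,
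and these points generate the module. For the rule
$a\mapsto ab\text{ or }ba$, $b\mapsto aa$, the word $bb$ occurs almost
surely, and only across the boundary of two inflation words. So, the
tiling determines its preimage, and by induction its entire hierarchy.
This gives all eigenvalues in $\ZZ[\frac12]$.
\end{proof}

Let $\vL=\sum_a\ZZ L_a$, and note that $\lambda\vL\subseteq\vL$.

\begin{coro}\label{coro:shift}
Let\/ $\vt$ be separated, and assume that there is a homomorphism\/
$\varphi\colon\vL\to\ZZ$ with\/ $\varphi(L_a)=1$ for all\/ $a$. Then,
Theorem~\textnormal{\ref{thm:sep}} also holds for\/ $(\XX,\ZZ,\mu)$,
with\/ $\DD_\varrho$ replaced by its return map to the set where\/ $0$
is a vertex of\/ $y_0$. This covers all rules of constant length, and
all geometrically compatible Pisot rules with rationally independent
tile lengths.
\end{coro}

\begin{proof}
Let $v_j$ be the vertices of $y_0$, with $v_0=0$, so $\varphi(v_j)=j$.
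For $(a,s)\in V_n(y)$, one has $\lambda^ns\in\vL$. Replace the Brownian
motions by i.i.d.\ uniform variables indexed by
$\ZZ\times(\NN\times\cA\times\ker\varphi)$, and let this tile use the
index $(j;n,a,\lambda^ns-v_j)$ with $j=\varphi(\lambda^ns)$. The law of
the construction, given $y$, is unchanged. Now, $\varphi$ numbers the
vertices of each $z^N_0$ consecutively by $\ZZ$, which turns it into a
sequence $x^N\in\cA^{\ZZ}$. Moving the origin to $v_1$ and shifting the
first index shifts $x^N$. So, $x^N$ is stationary with the word
frequencies of $\Theta^N\nu$, and thus has this law. The $x^N$ converge
in probability because the $z^N_0$ do, and Fact~\ref{fact:split}
applies.
\end{proof}

\begin{remark}
Separation is not confined to the Pisot case. Take any primitive
aperiodic $\varrho$, and colour each letter of each image red or blue by
an independent coin toss. Related tiles then have equal or disjoint
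supports, and $\Pi=\DD_\varrho$. So, every such deterministic flow
occurs in Theorem~\ref{thm:sep}. \exend
\end{remark}

\section{Non-separated inflations}\label{sec:K}

By Eq.~\eqref{eq:Theta} and Kolmogorov's extension theorem, there is a
random hierarchy $(z_n)$ in which each $z_n$ has law $\mu$ and, given
all higher levels, is a random inflation of $z_{n+1}$. Its law is
translation invariant. Let $U_t$ be the corresponding unitary group.

We use three families of $\sigma$-algebras. Let
$\cZ_n=\sigma(z_j:j\geqslant n)$ and $\cZ_\infty=\bigcap_n\cZ_n$, which
are translation invariant. Let $\cF_n$ be generated by the tile of $z_n$
at $0$ and its descendants in $z_{n-1},\ldots,z_0$. Let $\cG_n$ be
generated by $\cZ_n$ and the descendants of all \emph{other} tiles of
$z_n$. The $\cF_n$ increase, and together they determine $z_0$.

Let $g$ be bounded and $\cF_m$-measurable. For $n\geqslant m$,
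conditional independence gives
\begin{equation}\label{eq:gn}
  g_n:=\EE(g\,|\,\cZ_n)=\EE(g\,|\,\cG_n)=\phi^a_n(x),
\end{equation}
where $(a,-x)$ is the tile of $z_n$ at $0$ and $\phi^a_n$ is a function
on $[0,L_a)$. The reverse martingale $(g_n)$ converges in $L^2$ to
$g_\infty=\EE(g\,|\,\cZ_\infty)$.

\begin{lemma}\label{lem:rigid}
If\/ $\vt$ is not separated, there is a\/ $t>0$ with\/
$\sum_n\|U_{\lambda^nt}\,g_\infty-g_\infty\|_2^2<\infty$.
\end{lemma}

\begin{proof}
For two sequences of functions on an interval, write $\approx$ if their
squared $L^2$-distances are summable in $n$. This is an equivalence
relation. The martingale differences are orthogonal, so
$\sum_n\|g_n-g_{n+k}\|_2^2<\infty$ for each $k$. Given $a$, the variable
$x$ in Eq.~\eqref{eq:gn} is uniformly distributed. A given
$k$-descendant $(b,s)$ of $(a,0)$ is realised with a positive
probability that does not depend on $n$. Hence,
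\begin{equation}\label{eq:approx}
  \phi^b_n(x)\approx\phi^a_{n+k}\bigl(\lambda^{-k}(s+x)\bigr)
  \quad\text{on }[0,L_b).
\end{equation}

Choose $k_0$ such that, for each $a$, every legal word of length $2$
occurs in some realisation of $\vt^{k_0}(a)$. By assumption, there are
related tiles $(a,s)$ and $(a,s+\delta)$ with
$0<t:=\lambda^{k_0}\delta<\min_bL_b$. Applying Eq.~\eqref{eq:approx} to
both of them and their common ancestor gives
\begin{equation}\label{eq:per}
  \phi^a_n(x+\delta)\approx\phi^a_n(x)\quad\text{on }[0,L_a-\delta).
\end{equation}
For a legal word $bc$, let $\phi^{bc}_n$ be the concatenation of
$\phi^b_n$ and $\phi^c_n$. By Eq.~\eqref{eq:approx}, it is equivalent to
a piece of $\phi^a_{n+k_0}$, stretched by $\lambda^{k_0}$. So,
Eq.~\eqref{eq:per} yields $\phi^{bc}_n(x+t)\approx\phi^{bc}_n(x)$ on
$[0,L_b)$. The point $t$ lies in the tile of $z_n$ at $0$ or in the next
one, whence $\sum_n\|U_{\lambda^nt}\,g_n-g_n\|^2_2<\infty$. Finally,
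apply $\EE(\,\cdot\,|\,\cZ_\infty)$, which is a contraction that
commutes with the group.
\end{proof}

We finish with Pisot's theorem, as one does for the eigenvalues of
deterministic inflations \cite{Sol}. It states that $\lambda>1$ is a
Pisot number if $\sum_n\sin^2(\pi\alpha\lambda^n)<\infty$ for some real
$\alpha\ne0$; see \cite[Ch.~I]{Sal}.

\begin{theorem}\label{thm:K}
Let\/ $\vt$ be primitive and geometrically compatible, but not
separated. Then, $(\YY,\RR,\mu)$ is a K-flow. In particular, it is
mixing of all orders and has countable Lebesgue spectrum.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rigid}, the spectral measure of $g_\infty$ is
concentrated on the set of $\xi$ with
$\sum_n\sin^2(\pi\xi t\lambda^n)<\infty$. By Fact~\ref{fact:pisot},
$\lambda$ is not a Pisot number, so this set is $\{0\}$ and $g_\infty$
is invariant.

Let $f\in L^2(\YY,\mu)$ have mean zero and, for every $R$, be measurable
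with respect to the restriction of $z_0$ to $(-\infty,-R]$. Then, $f$ is
$\cG_n$-measurable for all $n$, and Eq.~\eqref{eq:gn} gives
$\langle f,g\rangle=\lim_n\langle f,g_n\rangle=\langle f,g_\infty\rangle$.
This vanishes, because $g_\infty$ is invariant and the ergodic averages
of $f$ tend to $0$. As $m$ and $g$ were arbitrary, $f=0$. So, the remote
past is trivial, which is the K-property. For its consequences, see
\cite{CFS}.
\end{proof}

\section{A K-flow that is not Bernoulli}\label{sec:nonB}

\subsection{The rule}
Let $t_k$ be the Thue--Morse word of length $2^k$ that begins with $a$.
Let $t'_k$ arise from $t_{k-7}$ by repeating each letter $128$ times.
For $0<p<1$, consider
\begin{equation}\label{eq:rule}
 \vt:\quad a\mapsto\begin{cases}
   t_k\,a^{127}\,ab, &\text{with probability }p,\\
   t_k\,a^{127}\,ba, &\text{with probability }1-p,\end{cases}
 \qquad b\mapsto t'_k\,ab .
\end{equation}
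Throughout this section, $k$ is large, and the constants in $O(\cdot)$
are absolute. With $m=2^{k-1}+1$, one has
$M=\left(\begin{smallmatrix}m+127&m\\ m&m\end{smallmatrix}\right)$. Its
determinant is odd, and its discriminant $4m^2+127^2$ is not a square.
Let $\star$ be the conjugation in $\QQ(\lambda)$. Then,
\[
 \lambda=2^k+O(1),\quad \kappa:=\lambda^\star\in(63,64),\quad
 L_b=1,\quad L_a=\tfrac{\lambda}{m}-1=1+O(2^{-k}),\quad
 L_a^\star=\tfrac{\kappa}{m}-1,
\]
and $L_a>1$. Since $m\vL$ consists of algebraic integers,
\begin{equation}\label{eq:liou}
  |e\,e^\star|\geqslant m^{-2}\quad\text{for }0\ne e\in\vL .
\end{equation}
Each prefix $u$ of a realisation in Eq.~\eqref{eq:rule} has
$\bigl||u|_a-|u|_b\bigr|\leqslant128$, hence
$|L(u)^\star|\leqslant200$. For any such prefixes $u^{(i)}$, this gives
\begin{equation}\label{eq:five}
 \Bigl|\Bigl(\sum_{i=1}^{j}\lambda^{-i}L(u^{(i)})\Bigr)^{\!\star}\Bigr|
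 \leqslant\frac{200}{\kappa-1}\leqslant5 .
\end{equation}

\begin{lemma}\label{lem:nonsep}
The rule from Eq.~\eqref{eq:rule} is not separated.
\end{lemma}

\begin{proof}
The endings $ab$ and $ba$ show that $(a,0)$ and $(b,0)$ are related.
Their children number $129$ start at $v=64(L_a+1)$ and $v'=128L_a$, and
overlap in length more than $\frac12$. If these two tiles had a common
descendant, Eq.~\eqref{eq:five} would give
$|(v-v')^\star|\leqslant10$. But $(v-v')^\star=64(1-L_a^\star)>100$.
Now, apply Lemma~\ref{lem:merge}.
\end{proof}

We need one standard property of Thue--Morse words.

\begin{fact}\label{fact:TM}
View\/ $t_k$ as a step function on\/ $[0,2^k)$. For\/
$0<x\leqslant\frac23 2^k-1$, it differs from its translate by\/ $x$ on
a subset of their common domain of measure at least\/
$\min\{1,x\}\,2^k/48$.
\end{fact}

\begin{proof}
This measure is the linear interpolation of the numbers $d_k(i)$ of
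mismatches at integer shifts. So, we need $d_k(i)\geqslant2^k/48$ for
$1\leqslant i\leqslant\frac23 2^k$. As $d_k(2i)=2d_{k-1}(i)$ and
$d_1(1)=1$, we may assume that $i$ is odd and $k\geqslant2$. Write
$t_k=w_0w_1\cdots$. Then, $w_{4j+1}=w_{4j+2}$, while
$w_{4j+1+i}\ne w_{4j+2+i}$. This gives a mismatch for each of at least
$(2^k-1-i)/4\geqslant2^k/48$ values of $j$.
\end{proof}

\subsection{Two shifted subdivisions}
Our aim is to show that a tiling and its translate by $\frac12$ can
never be inflated to nearly equal tilings, however the realisations are
chosen. It is convenient to subdivide instead of inflating. Let $H_0$ be
a tiling with vertices in $\vL$, and put $H'_0=H_0+\frac12$. Let
$H_{j+1}$ and $H'_{j+1}$ arise from $H_j$ and $H'_j$ by subdividing each
tile according to an \emph{arbitrary} realisation. So, the tiles of
\emph{depth} $j$ have lengths $\lambda^{-j}L_a$ and $\lambda^{-j}$.

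Put $h(v)=v^\star$ for the vertices $v$ of the $H_j$. By
Eq.~\eqref{eq:five}, $h$ extends continuously to $\RR$, and
\begin{equation}\label{eq:osc}
  |h(x)-v^\star|\leqslant5\kappa^{-j}
\end{equation}
on the closure of any tile of $H_j$ with left endpoint $v$. Define $h'$
in the same way from the $H'_j$, and set $g=h-h'$. Then,
$|g|\leqslant12$. A closed tile of $H_j$ is covered by at most three
tiles of $H'_j$, so $g$ varies by at most $40\kappa^{-j}$ on it.

Call a tile of $H_j$ with left endpoint $v$ \emph{tight} if $H'_j$ has a
tile of the same type, its \emph{partner}, whose left endpoint $v'$
satisfies $|v-v'|\leqslant\frac14\lambda^{-j-1}$. We call $v-v'$ the
\emph{offset}. Over a tile that is not tight, $g$ cannot be nearly
constant, in the following sense.

\begin{lemma}\label{lem:noise}
There is a\/ $\gamma\in(0,1)$, independent of\/ $k$, with the following
property. If\/ $I\in H_j$ is not tight and\/ $s\in\RR$, the tiles of\/
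$H_{j+2}$ in\/ $I$ on which\/ $|g-s|>10\kappa^{-j-2}$ holds everywhere
have total length at least\/ $\gamma|I|$.
\end{lemma}

\begin{proof}
Let $\varOmega$ be the set of points of $I$ where the tiles of $H_{j+1}$
and $H'_{j+1}$ have different types. We first show that
$|\varOmega|\geqslant\gamma_1|I|$, with an absolute constant
$\gamma_1>0$. Take $\lambda^{-j-1}(1+L_a)/2$ as the unit of length.
Tiles of depth $j$ then have length $2^k+O(1)$, and vertex number $i$ of
their subdivision lies at distance $i+O(2^{-k})$ from the left endpoint.
So, up to a set of measure $O(1)$, the types in the subdivision are
given by the step function $t_k$ or $t'_k$. Let $J\in H'_j$ be a tile
whose left endpoint is nearest to that of $I$, at distance
$x\leqslant2^{k-1}+O(1)$.

If $I$ and $J$ have different types, each of the blocks of $128$ equal
letters of $t'_k$ that lies within the domain of $t_k$ covers at least
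$63$ disjoint pairs $ab$ or $ba$ of the latter. This gives the claim. If
the types agree, we have $x\geqslant\frac15$ because $I$ is not tight.
The claim then follows from Fact~\ref{fact:TM}, applied to $t_k$ with
shift $x$, or to $t_{k-7}$ with shift $x/128$.

Now, measure lengths in units of $\lambda^{-j-2}$ and function values in
units of $\kappa^{-j-2}$. The set $\varOmega$ has measure at least
$\gamma_1\lambda^2$. It consists of $O(\lambda)$ intervals, each the
intersection of an $a$-tile and a $b$-tile of depth $j+1$. After
removing length $O(1)$ from each of them, we are left with at least
$\gamma_1\lambda^2/200$ disjoint blocks of $128$ equal letters of one
tiling, each lying over a subword of $t_k$ in the other. Between the
ends of such a block, one of the functions $h$, $h'$ changes by at least
$127$. The other changes by at most $13$, by Eq.~\eqref{eq:osc} and
because the two letter counts of a subword of $t_k$ differ by at most
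$2$. Thus, $|g-s|\geqslant57$ at one end. On a tile of $H_{j+2}$ in $I$
whose closure contains this end, we get $|g-s|\geqslant17$. Each tile
arises from at most two blocks, and the lemma follows.
\end{proof}

We now fix the constants
\[
  \beta=(1-\gamma)^{-1/2},\qquad
  c_0=\tfrac13\Bigl(\sum_{i\geqslant0}\beta^{-i/2}\Bigr)^{-2},\qquad
  K=\lceil4/c_0\rceil ,
\]
and take $k$ so large that $\lambda\geqslant2\cdot64^K$. Further, fix
$r_0\geqslant3$ with $84\cdot2^{-r_0}<m^{-2}$.

\subsection{Runs of tight tiles}
Let $E(T,r)$ be the set of points whose tiles in
$H_T,\ldots,H_{T+r-1}$ are all tight.

\begin{lemma}\label{lem:unique}
Let\/ $r\geqslant r_0$. If\/ $T<Kr$, the set\/ $E(T,r)$ is empty. If\/
$T\geqslant Kr$ and\/ $I\in H_{T-Kr}$, there is an\/ $s$ such that\/
$|g-s|\leqslant\kappa^{-T-1}$ on\/ $I\cap E(T,r)$.
\end{lemma}

\begin{proof}
Suppose that a tight tile of depth $j$ contains a tight tile of depth
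$j+1$. The partner of the latter overlaps the partner of the former, and
thus lies in it. The relative positions of the two small tiles in the
large ones differ by less than $\frac12\lambda^{-j-1}$. In the
realisations of $\vt(a)$, and in $\vt(b)$, two positions of the same
letter are equal or at least $1$ apart. So, the relative positions
agree, and the two offsets are equal.

Consequently, the $r$ tight tiles at a point $x\in E(T,r)$ have a common
offset $d(x)$, with $|d(x)|\leqslant\lambda^{-T-r}$. At depth $T+2$, the
point $x$ lies in the partner or in a neighbour of it, so
Eq.~\eqref{eq:osc} gives
\[
   |g(x)-d(x)^\star|\leqslant20\kappa^{-T-2}\leqslant\kappa^{-T-1}.
\]
The number $e=2\lambda^Td(x)$ lies in $2\vL-\lambda^T$. The coordinates
of $\lambda^T$ in the basis $L_a,L_b$ form a column of the $T$-th power
of $M$, and are not both even. Thus, $0\ne e\in\vL$, with
$|e|\leqslant2\lambda^{-r}$ and $|e^\star|\leqslant26\kappa^T$. For
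$T<Kr$, this contradicts Eq.~\eqref{eq:liou}.

If $x,x'\in I\cap E(T,r)$, the number
$e=\lambda^T\bigl(d(x)-d(x')\bigr)\in\vL$ satisfies
$|e|\leqslant2\lambda^{-r}$ and $|e^\star|\leqslant42\kappa^{Kr}$. By
Eq.~\eqref{eq:liou}, $e=0$. So, we can take $s=d(x)^\star$.
\end{proof}

A run of tight tiles thus prescribes the value of $g$ long in advance,
while every non-tight tile on the way spoils this value on a fixed
proportion of its length. This leads to the key estimate.

\begin{prop}\label{prop:runs}
Let\/ $\PP$ be normalised Lebesgue measure on a tile of\/ $H_0$. Then,
one has\/ $\PP\bigl(E(T,r)\bigr)\leqslant r_0/r$ for all\/
$T\geqslant0$ and\/ $r\geqslant1$.
\end{prop}

\begin{proof}
We use induction on $T$, for all $r$ simultaneously. By
Lemma~\ref{lem:unique}, we may assume that $r\geqslant r_0$ and
$T\geqslant w:=Kr$. Put $E=E(T,r)$, and let $j$ and $t$ run through the
window $\{T-w,\ldots,T-1\}$. Let $\chi_j$ be the indicator function of
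the union of the non-tight tiles of $H_j$. For any $i$, let $G_i$ be the
union of the tiles of $H_i$ that meet $E$. We condition on $H_j$ as a
partition. Lemmas~\ref{lem:noise} and \ref{lem:unique} give
\[
  \PP(G_{j+2}\,|\,H_j)\leqslant1_{G_j}\,(1-\gamma)^{\chi_j}.
\]
By backward induction, $\EE\bigl(1_E\prod_j(1-\gamma)^{-\chi_j}\,|\,
H_t\bigr)\leqslant1$, where the product runs either over the even or
over the odd $j\geqslant t$ in the window. The Cauchy--Schwarz
inequality now yields
\begin{equation}\label{eq:super}
  \EE\bigl(1_E\,\beta^{s_t}\,|\,H_t\bigr)\leqslant1,
  \quad\text{where } s_t=\chi_t+\cdots+\chi_{T-1}.
\end{equation}

Let $R_t-1$ be the number of consecutive tight depths in the window that
immediately precede $t$. Then, $R_t$ is constant on the tiles of $H_t$,
and $R_t\leqslant w$. For $\rho\geqslant2$, the event
$R_t\geqslant\rho$ is empty or contained in $E(t-\rho+1,\rho-1)$. The
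induction hypothesis thus gives
$\PP(R_t\geqslant\rho)\leqslant2r_0/\rho$ for all $\rho\geqslant1$,
whence $\EE R_t^2\leqslant4r_0w$.

For a given point, cut the window after each non-tight depth, and let
$\ell_0,\ell_1,\ldots$ be the lengths of the pieces, counted from the
end. On piece number $i$, the variable $R_t$ runs through
$1,\ldots,\ell_i$, and $s_t\geqslant i$. Since $\sum_i\ell_i=w$,
H\"older's inequality gives
\[
  \sum_tR_t^2\beta^{s_t}\geqslant\tfrac13\sum_i\beta^i\ell_i^3
  \geqslant c_0w^3 .
\]
Integrate over $E$ and use Eq.~\eqref{eq:super}. This gives
$c_0w^3\,\PP(E)\leqslant\sum_t\EE R_t^2\leqslant4r_0w^2$, and hence
$\PP(E)\leqslant4r_0/(c_0Kr)\leqslant r_0/r$.
\end{proof}

\subsection{Failure of the Bernoulli property}
We use the almost blowing-up theorem of Marton and Shields \cite{MS}.
Let $\nu_n$ be the law of the first $n$ symbols of a finite-state factor
of a Bernoulli shift. Then, there are sets $B_n$ of words with
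$\nu_n(B_n)\to1$ and the following property. For each $\eps>0$, there is
a $\delta>0$ such that, for all large $n$ and all $C\subseteq B_n$ with
$\nu_n(C)\geqslant\ee^{-\delta n}$, the words within Hamming distance
$\eps n$ of $C$ have total measure at least $1-\eps$.

\begin{theorem}\label{thm:nonB}
For all sufficiently large\/ $k$ and all\/ $p\in(0,1)$, the tiling flow
of the rule from Eq.~\eqref{eq:rule} is a K-flow, but not Bernoulli.
\end{theorem}

\begin{proof}
The K-property follows from Lemma~\ref{lem:nonsep} and
Theorem~\ref{thm:K}. Suppose that the flow is Bernoulli, and put
$r=10r_0$. Partition $\YY$ according to the type of the tile at $0$ and
the position of $0$ in it, to within $\frac14\lambda^{-r}$. Let $\nu_n$
be the law of the name of $z_0$ at the times $0,\ldots,n-1$, and take
$B_n$ and $\delta$ for $\eps=\frac1{20}$.

Consider the random hierarchy from Section~\ref{sec:K}. The factor $z_N$
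is a copy of $\YY$ slowed down by $\lambda^N$, so we can fix $N$ such
that its entropy is less than $\delta/20$. For large $n$, the mutual
information of $z_N$ and the name is then at most $\delta n/20$. This
information is the mean of the relative entropies
$D(\nu^y_n\|\nu_n)$, where $\nu^y_n$ is the law of the name of an
$N$-fold random inflation of $y$, and $y$ has law $\mu$. Let $C_y$ be
the intersection of $B_n$ with the support of $\nu^y_n$. One has
\[
  D(\nu^y_n\|\nu_n)\geqslant
  \nu^y_n(B_n)\log\frac1{\nu_n(C_y)}-\log2 .
\]
By Markov's inequality, for large $n$, the set of $y$ with
$D(\nu^y_n\|\nu_n)\leqslant\delta n/4$ and
$\nu^y_n(B_n)\geqslant\frac12$ has measure at least $\frac34$. For these
$y$, we get $\nu_n(C_y)\geqslant\ee^{-\delta n}$. By translation
invariance, there is a $y$ such that both $y$ and $y+\frac12$ have this
property. The Hamming neighbourhoods of $C_y$ and $C_{y+1/2}$ then
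intersect. So, $y$ and $y+\frac12$ have $N$-fold inflations whose names
agree at no fewer than $\frac9{10}n$ times.

After a common translation and rescaling, these inflations are tilings
$H_N$ and $H'_N$ as above. Continue both subdivisions by using the
ending $ab$ throughout. Each time of agreement corresponds to a tile of
$H_N$ with offset at most $\frac14\lambda^{-N-r}$ in modulus, and such a
tile lies in $E(N,r)$. A tile accounts for at most two times. Hence,
$E(N,r)$ has measure at least $\frac9{20}n\lambda^{-N}$ within a union
of tiles of $H_0$ of total length at most $n\lambda^{-N}+4$. For large
$n$, this contradicts the bound $\frac1{10}$ from
Proposition~\ref{prop:runs}.
\end{proof}

\section{Substitutions without common tile lengths}\label{sec:inc}

From now on, $\vt$ is \emph{not} geometrically compatible. The length of
$\vt^n(a)$ then fluctuates on the scale $\lambda^n$. We shall use these
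fluctuations to bring long inflation words in two samples into exactly
the same position. The notation of Section~\ref{sec:nonB} is no longer
in force.

\subsection{Fluctuations of lengths}
The martingale $\lambda^{-n}L(\vt^n(a))$ converges in $L^2$ to a
multiple of $W_a$. By assumption and primitivity, it has a non-zero
increment. So, no $W_a$ is constant. In particular, we can define
$q\geqslant1$ as the greatest common divisor of all differences
$|u|-|v|$, where $u$ and $v$ are realisations of the same $\vt^n(a)$. A
difference that occurs for $n$ also occurs for all larger exponents, so
all powers of $\vt$ have the same $q$.

Modulo $q$, the length of $\vt^n(a)$ is not random, and it can be
computed from the matrix of any marginal. Some power of this matrix is
idempotent modulo $q$. After passing to a power of $\vt$, we may thus
assume that $|\vt^n(a)|$ modulo $q$ is the same for all $n\geqslant1$.
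We may also assume that each $\vt(a)$ has a realisation of length at
least $2$ that contains all letters.

The next lemma is a weak form of the local limit theorem for branching
processes, proved by the usual Fourier method; compare \cite{DS}.

\begin{lemma}\label{lem:llt}
There is a\/ $K$ such that the following holds for all words\/ $w$ of
length\/ $K$. The limit law of\/ $\lambda^{-n}|\vt^n(w)|$ has a
continuous density. Moreover, for each\/ $\eta>0$, there is an\/
$\eps>0$ such that the laws of\/ $|\vt^n(w)|$ and\/ $|\vt^n(w)|+t$ are\/
$\eta$-close in total variation, for all\/ $n$ and all\/ $t\in q\ZZ$
with\/ $|t|\leqslant\eps\lambda^n$.
\end{lemma}

\begin{proof}
Put $\psi_n(\xi)=\max_a\bigl|\EE\,\ee^{2\pi\ii\xi|\vt^n(a)|}\bigr|$.
Conditioning on the first step gives, with some $c>0$,
\begin{equation}\label{eq:psi}
  \psi_{n+1}\leqslant\max_a\EE\,\psi_n^{|\vt(a)|}
  \leqslant\psi_n\bigl(1-c\,(1-\psi_n)\bigr).
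\end{equation}
As no $W_a$ is constant, their characteristic functions have modulus
less than $1$ on a punctured neighbourhood of $0$. By Eq.~\eqref{eq:W},
there are thus $s_0,c'>0$ and $j_0$ such that
$\psi_j(\xi)\leqslant1-c'$ whenever $j\geqslant j_0$ and
$s_0\leqslant\lambda^j|\xi|\leqslant\lambda s_0$. If
$\xi\notin\frac1q\ZZ$, the definition of $q$ gives $j$ and $a$ for which
the characteristic function of $|\vt^j(a)|$ has modulus less than $1$ at
$\xi$, and then $\psi_{j+1}(\xi)<1$. By monotonicity and compactness,
one $\psi_j$ is bounded away from $1$ on
$s_0\lambda^{-j_0}\leqslant|\xi|\leqslant\frac1{2q}$. In both ranges,
Eq.~\eqref{eq:psi} gives geometric decay from $j$ on. Hence, there are
$C,\alpha>0$ with
\[
  \psi_n(\xi)\leqslant C\,(1+\lambda^n|\xi|)^{-\alpha}
  \quad\text{for }|\xi|\leqslant\tfrac1{2q}.
\]
Choose $K\geqslant3/\alpha$. The characteristic function of
$Z=|\vt^n(w)|$ is bounded in modulus by $\psi_n^K$. So, that of the
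limit law is integrable, which proves the first claim. Fourier inversion
on the coset of $q\ZZ$ that carries $Z$ gives
$|\PP(Z=s+t)-\PP(Z=s)|\leqslant C'|t|\lambda^{-2n}$ for $t\in q\ZZ$. Sum
this over $|s|\leqslant R\lambda^n$, and bound the remaining mass by
$O(1/R)$ with Markov's inequality.
\end{proof}

Consider words $u$ and $u'$, placed in $\ZZ$ so that they start at $0$
and $t$. Their \emph{loss} is the number of sites in the smallest
interval containing both at which they do not carry the same letter.
Sites not covered by both words count as lost.

\begin{lemma}\label{lem:shift}
For each\/ $\eta>0$, there is a\/ $C_\eta\geqslant1$ such that, for all
large\/ $n$, all\/ $a\in\cA$ and all\/ $t\in q\ZZ$, two copies of\/
$\vt^n(a)$ placed at\/ $0$ and\/ $t$ can be coupled with expected loss
at most\/ $\eta\lambda^n+C_\eta|t|$.
\end{lemma}

\begin{proof}
Use the same word $v=\vt^j(a)$ in both copies. The recursion behind
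Eq.~\eqref{eq:psi} also gives $\EE\,2^{-|v|}\to0$, so
$\PP(|v|<K)\to0$ as $j\to\infty$. If $v=wv'$ with $|w|=K$, couple the
two copies of $\vt^{n-j}(w)$ such that they end at the same site with
maximal probability, and use the same $\vt^{n-j}(v')$ in both. By
Lemma~\ref{lem:llt}, the total probability $\pi$ of failure is as small
as we wish if $j$ is large and $|t|\leqslant\eps\lambda^{n-j}$, with
$\eps$ small. The successful case contributes at most
$|t|+CK\lambda^{n-j}$ to the expected loss. Failure contributes at most
$|t|+C\sqrt{\pi}\,\lambda^n$, by Eq.~\eqref{eq:W} and the
Cauchy--Schwarz inequality. This settles these $t$. For
$|t|>\eps\lambda^{n-j}$, the trivial bound $|t|+C\lambda^n$ is at most
$C_\eta|t|$.
\end{proof}

\subsection{Stacks and phases}
A \emph{symbol} is a pair $(a,j)$ of a letter and a \emph{level}
$j\geqslant0$. A \emph{stack} is a one-sided infinite sequence of
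symbols. Its \emph{output} is the concatenation of independent copies of
the words $\vt^j(a)$, starting at site $0$. The \emph{position} of a
symbol is the random site at which its word starts. Positions are not
random modulo $q$.

To \emph{expand} $(a,j)$, for $j\geqslant1$, is to replace it by the
letters of a sample of $\vt(a)$, all with level $j-1$. This does not
change the overall law of the output. To \emph{read} a letter, expand
the first symbol until it has level $0$, and then remove it. Let $l$ be
the maximal length of a realisation of the $\vt(a)$. In an
\emph{$n$-stack}, the symbols of level less than $n$ form an
\emph{initial segment}, with non-decreasing levels and at most $l$
symbols per level. Reading preserves this property, and an $n$-stack is
an $m$-stack for all $m\leqslant n$. The output of the initial segment
has mean length $O(\lambda^n)$.

To keep track of residues, consider the graph on
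$\cA\times\ZZ/q\ZZ$ with edges
\[
  (a,s)\longrightarrow\bigl(u_i,\,s+|\vt(u_1\cdots u_{i-1})|\bigr),
\]
where $u$ is any realisation of $\vt(a)$. It describes how letter and
position change when a symbol of level at least $2$ is expanded. As a
finite group extension of a strongly connected graph, it is a disjoint
union of strongly connected components. After passing to a further power
of $\vt$, each component is primitive. We call the components
\emph{phases}. Translation in $s$ permutes them transitively, so their
number $p$ divides $q$. Each symbol of positive level in a stack has a
phase, which is passed on under expansion. Two stacks are \emph{in
phase} if all their symbols of positive level have one and the same
phase. This persists when equally many letters are read from both.

\begin{lemma}\label{lem:align}
There are\/ $k$ and\/ $J\geqslant2$ such that, for each\/
$\eps\in(0,1]$, the following holds for some\/ $c>0$ and all large\/
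$n$. Let two\/ $(n+k)$-stacks be in phase, and expand them
independently. Let\/ $S_i$ and\/ $S'_i$ be the positions of their\/
$i$-th symbols of level\/ $n$. Then, with probability at least\/ $c$,
there are\/ $i,j\leqslant J$ for which the symbols at\/ $S_i$ and\/
$S'_j$ carry the same letter and
\[
  S_i\equiv S'_j \bmod q,\qquad |S_i-S'_j|\leqslant\eps\lambda^n,
  \qquad S_i\leqslant J\lambda^n .
\]
\end{lemma}

\begin{proof}
Put $N=n+k$. Constants are independent of the stacks, $k$ and $n$ until
$k$ is fixed. By Lemma~\ref{lem:llt}, there are $\rho,c_1>0$ such that,
for each $w$ of length $K$, the limit density is at least $c_1$ on some
interval $[x_w-\rho,x_w+\rho]$.

Expand the first stack down to level $N$, and condition on the result.
It consists of an initial segment, then $K$ symbols of level $N$ that
spell a word $w$, then a further symbol of level $N$, and so on.
Condition also on the expansion of this further symbol down to level
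$n$, and on the output length $Z$ of the initial segment. With
probability at least $\frac12$, we have $Z\leqslant C\lambda^N$, which
we now assume. The first level-$n$ descendant of the further symbol has
a known letter $a$. Its position $S=Z+|\vt^N(w)|$ has a known residue
$s$. Put $y=Z+x_w\lambda^N$.

Choose $k_0$ such that any two vertices of a phase are joined by a path
of length $k_0$. Expand the second stack down to level $n'=n+k_0$, and
condition on the result. Consider its first
$J'=\lceil C'\lambda^{k-k_0}\rceil$ symbols of level $n'$, with $C'$ a
large constant. Their output lengths are independent, with means at
least $\lambda^{n'}/C$ and second moments at most $C\lambda^{2n'}$. By
the inequalities of Chebyshev and Markov, the following holds outside an
event of probability $O(\lambda^{k_0-k})$. These symbols reach beyond
$y+\rho\lambda^N$, and neither any of them nor the initial segment has
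output longer than $\rho\lambda^N/4$.

Which level-$n'$ symbol is the first with position at least $y$ is
decided by its predecessors. So, with probability at least a constant
$c_2>0$, this symbol has a level-$n$ descendant with letter $a$ and
residue $s$. Fix $k$ so large that the exceptional probability above is
less than $c_2/2$ and that $\lambda^{-k}\leqslant\rho/2$. With
probability at least $c_2/2$, the descendant then exists and has a
position $S'\in[y,y+\rho\lambda^N/2]$. The indices of both symbols, and
$S'/\lambda^n$, are bounded in terms of $k$, which defines $J$.

The variable $|\vt^N(w)|$ is independent of all this. The inequality
$|S-S'|\leqslant\eps\lambda^n$ means that $\lambda^{-N}|\vt^N(w)|$ lies
in a certain subinterval of $[x_w-\rho,x_w+\rho]$ of length
$2\eps\lambda^{-k}$. The distribution functions converge uniformly, so
this has probability at least $c_1\eps\lambda^{-k}$ for large $n$.
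\end{proof}

\subsection{Coupling}
The \emph{cost} of a coupling of two outputs on a set of sites is the
expected number of sites at which they differ. Let $D_n(T)$ be the
supremum, over all pairs of $n$-stacks in phase, of the minimal cost on
$[0,T)$. A coupling of the first $T$ letters extends to a coupling of
the remaining stacks, from which one can start again. So, $D_n(T)$ is
subadditive in $T$, and $D_n=\lim_TD_n(T)/T=\inf_TD_n(T)/T$ exists. It
is non-increasing in $n$.

\begin{prop}\label{prop:zero}
One has\/ $D:=\lim_nD_n=0$.
\end{prop}

\begin{proof}
Suppose that $D>0$. We construct a coupling that beats the rate $D$. By
Eq.~\eqref{eq:W}, there is a $c_3\in(0,1]$ with
$\EE\min\{|\vt^n(a)|,\lambda^n\}\geqslant c_3\lambda^n$ for all $a$ and
large $n$. Put $\eta=Dc_3/8$ and $\eps=\eta/(3C_\eta)$, and take $k$,
$J$ and $c$ from Lemma~\ref{lem:align}. Given $\eta'>0$, choose
$m\geqslant1$ and $T_0$ with $D_m(T_0)\leqslant(D+\eta')T_0$. A
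\emph{block step} consists in reading $T_0$ letters from each of two
$m$-stacks in phase, with an optimal coupling. Finally, let $n$ be
large, put $T=\lceil(4J+1)\lambda^n\rceil$, and consider two
$(n+k)$-stacks in phase.

There is a fixed pair $(i,j)$ for which the event of
Lemma~\ref{lem:align} has probability at least $c/J^2$. Independently in
the two stacks, expand down to level $n$, \emph{mark} the $i$-th and the
$j$-th symbol of level $n$, respectively, and expand everything before
the marks down to level $m$. We obtain two $m$-stacks in phase. Let $S$
and $S'$ be the positions of the marks, and $\bar S$ and $\bar S'$ their
conditional means given these stacks. Each symbol before a mark has
output length at most $l^m$. So, the conditional variances are at most
$l^m\bar S$ and $l^m\bar S'$, and $\EE\bar S$, $\EE\bar S'$ are
$O(\lambda^n)$. Call the pair \emph{good} if the marks carry the same
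letter and the same residue, and if
\[
  |\bar S-\bar S'|\leqslant2\eps\lambda^n\quad\text{and}\quad
  \bar S,\bar S'\leqslant2J\lambda^n .
\]
By Chebyshev's inequality, this has probability at least
$c_4=c/(2J^2)$ for large $n$. For a good pair and large $n$,
\emph{every} coupling satisfies
$\EE|S-S'|\leqslant3\eps\lambda^n$.

If the pair is not good, use block steps only. The cost on $[0,T)$ is at
most $(D+\eta')(T+T_0)$.

If it is good, use block steps as long as both stacks have at least
$T_0$ symbols before their marks. These steps cannot touch the marks,
and they stop at a site that is at least $\min\{S,S'\}-T_0l^m$. Next,
read both stacks independently up to their marks. Now, $t=S'-S\in q\ZZ$
is known, and we couple the outputs $u$ and $u'$ of the marked symbols
by Lemma~\ref{lem:shift}. Then, read from the stack that lags behind
until both outputs have equal length, and resume the block steps. At
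each stage, each stack evolves with its correct law given the joint
past. So, this is a coupling.

The cost of the interruption is at most
$T_0l^m+\eta\lambda^n+3C_\eta\eps\lambda^n=T_0l^m+2\eta\lambda^n$. No
block step takes place on the sites covered by $u$. Markov's inequality
gives $\PP(S\leqslant T-\lambda^n)\geqslant\frac12$, and $u$ is
independent of $S$. So, $u$ covers at least $c_3\lambda^n/2$ sites of
$[0,T)$ on average. Each block step costs at most $(D+\eta')T_0$ given
the past, and the past decides whether it starts before $T$. The total
cost for a good pair is thus at most
\[
 (D+\eta')\bigl(T+T_0-\tfrac12c_3\lambda^n\bigr)+2\eta\lambda^n+T_0l^m
 \leqslant(D+\eta')T-\tfrac14Dc_3\lambda^n+O(1),
\]
where $O(1)$ is independent of $n$. Averaging over the two cases gives
\[
  DT\leqslant D_{n+k}(T)\leqslant
  (D+\eta')T-\tfrac14Dc_3c_4\lambda^n+O(1).
\]
As $n\to\infty$, we get $Dc_3c_4\leqslant4(4J+1)\eta'$. This is false
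for small $\eta'$, since $c_3$, $c_4$ and $J$ do not depend on $\eta'$.
\end{proof}

\subsection{Bernoulli property}
A finite-state stationary process is \emph{very weak Bernoulli} if, for
each $\eps>0$, there is a $T$ such that the conditional law of the next
$T$ symbols, given the past, can be coupled to their unconditional law
at a mean cost of at most $\eps T$. By Ornstein's theorem \cite{O2},
such a process is isomorphic to a Bernoulli shift.

\begin{theorem}\label{thm:inc}
Let\/ $\vt$ be primitive and not geometrically compatible. Then,
$(\XX,\ZZ,\mu)$ is isomorphic to the product of a Bernoulli shift and a
cyclic rotation whose order divides\/ $q$. In particular, it is
Bernoulli if\/ $q=1$.
\end{theorem}

\begin{proof}
Write a sample $x$ of $\mu=\Theta\mu$ as the image of a sequence of
level-$1$ symbols. Every finite part of this sequence is legal, so all
its symbols have the same phase. The shift permutes the $p$ phases
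cyclically. Let $\mu_0$ be the law of $x$ conditioned on one fixed
phase. It is invariant under the $p$-th power of the shift, and $\mu$ is
the average of its $p$ translates.

Since $\mu=\Theta^{n-1}\mu$, the level-$1$ sequence can itself be
obtained from a sequence of level-$n$ symbols, for any $n$. Condition on
the latter, and on all expansions needed to read the letters to the left
of the origin. The size bias in $\Theta^n$ gives each pair, of an
expansion of the central symbol and a site in its output, the
probability of this expansion as its weight. Whether site number $j+1$
exists is decided by reading the first $j$ letters. So, the remaining
expansions keep their law, and $x_0x_1\cdots$ is conditionally the
output of an $n$-stack.

Under $\mu_0$, both the law of the future and its conditional law given
the past are thus mixtures of outputs of $n$-stacks, all of the same
phase. They can be coupled on $[0,T)$ at cost at most $D_n(T)$. By
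Proposition~\ref{prop:zero}, the process of $p$-blocks under $\mu_0$ is
very weak Bernoulli, hence Bernoulli. A Bernoulli shift is the $p$-th
power of another one \cite{O2}. So, the tower of constant height $p$
over it is the product of a Bernoulli shift and the rotation on
$\ZZ/p\ZZ$. Our system is a factor of this tower, and
Fact~\ref{fact:split} completes the proof.
\end{proof}

In particular, the diffraction of any comb
$\sum_{j\in\ZZ}u_{x_j}\delta_j$ is almost surely absolutely continuous,
apart from Bragg peaks in $\frac1q\ZZ$. For the mixture mentioned in the
outlook of \cite{BSS}, the realisations of $\vt(b)$ have different
$L$-lengths and give $q=1$, which leads to the following answer.

\begin{coro}
For all\/ $0<p<1$, the local mixture of the Fibonacci and Thue--Morse
substitutions, given by\/ $a\mapsto ab$ together with\/ $b\mapsto a$
or\/ $b\mapsto ba$ with probabilities\/ $p$ and\/ $1-p$, is isomorphic
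to a Bernoulli shift. \qed
\end{coro}

\section{Outlook}

Two points are not settled above. First, we do not know whether a
non-separated rule can give a Bernoulli flow. The proof of
Theorem~\ref{thm:nonB} needs $\log\lambda/\log\lambda^\star$ to be
large, and there may be a transition when this ratio decreases. Second,
for geometrically compatible rules, our results concern the flow with
natural tile lengths. Outside Corollary~\ref{coro:shift}, the suspension
of the subshift with unit roof is a time change of this flow that may
behave differently.

In the separated case, it would also be useful to have an algorithm that
determines $\Pi$ among the common factors of the $\DD_\varrho$. Finally,
Lemma~\ref{lem:merge} and Proposition~\ref{prop:code} make little use of
the order of the line, which suggests that they extend to random
inflations in higher dimensions.

\end{document}
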